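\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title[Planar magnetohydrodynamics with vacuum]
{A short proof of global strong solvability for planar compressible magnetohydrodynamics with large data and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fan, Huang and Li on global strong solutions to the planar compressible magnetohydrodynamic equations with large data and vacuum. Testing the total energy equation with a bounded potential shows that the dissipation is integrable in time. One Gronwall inequality then bounds the temperature and the gradients of the velocity and the magnetic field. The heat conductivity only has to be bounded below by a positive constant, so the original hypothesis $\kappa(\theta)\simeq1+\theta^q$, $q>0$, can be dropped.
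\end{abstract}

\maketitle

\section{Introduction}

A viscous, heat-conducting and electrically conducting perfect gas whose state depends on a single space variable $x\in\Omega:=(0,1)$ obeys the planar magnetohydrodynamic (MHD) system
\begin{align}
&\rho_t+(\rho u)_x=0,\label{a1}\\
&(\rho u)_t+\big(\rho u^2+P+\tfrac12|\bb|^2\big)_x=\lambda u_{xx},\label{a2}\\
&(\rho\w)_t+(\rho u\w-\bb)_x=\mu\w_{xx},\label{a3}\\
&\bb_t+(u\bb-\w)_x=\nu\bb_{xx},\label{a4}\\
&C_V\big[(\rho\theta)_t+(\rho u\theta)_x\big]-(\kappa(\theta)\theta_x)_x
=\lambda u_x^2+\mu|\w_x|^2+\nu|\bb_x|^2-Pu_x.\label{a5}
\end{align}
The unknowns are the density $\rho\ge0$, the longitudinal velocity $u\in\mathbb R$, the transverse velocity and magnetic field $\w,\bb\in\mathbb R^2$, and the temperature $\theta\ge0$. The pressure is $P=R\rho\theta$, and $R,C_V,\lambda,\mu,\nu$ are positive constants. We prescribe
\begin{align}
&(u,\w,\bb,\theta_x)|_{\partial\Omega}=0,\label{a6}\\
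&(\rho,u,\w,\bb,\theta)|_{t=0}=(\rho_0,u_0,\w_0,\bb_0,\theta_0).\label{a7}
\end{align}

Much of the large-data theory for this system relies on the growth condition
\begin{equation}
C_1(1+\theta^q)\le\kappa(\theta)\le C_2(1+\theta^q),\qquad C_1,C_2>0.\label{a8}
\end{equation}
For densities bounded away from zero, Chen and Wang \cite{CW} constructed global strong solutions when $q\ge2$, and Fan, Jiang and Nakamura \cite{FJN} treated weak solutions when $q\ge1$. Hu and Ju \cite{HJ} considered $\kappa=\theta^q$ with $q>0$. The study of constant coefficients goes back to Kazhikhov. For that case, for density-dependent viscosity and for unbounded domains, all without vacuum, see \cite{HSS,LSX,LiLiu,LiWang}.

With vacuum, local strong solutions in three dimensions were obtained under compatibility conditions by Cho and Kim \cite{CK} for the Navier--Stokes equations and by Fan and Yu \cite{FY} for MHD. Fan, Huang and Li \cite{FHL} proved that \eqref{a1}--\eqref{a7} has a unique global strong solution with vacuum if \eqref{a8} holds for some $q>0$. More recently, J.~Li and M.~Li \cite{LL} solved the Cauchy problem with vacuum for $\kappa=0$.

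Our purpose is to give a simpler proof of the theorem of \cite{FHL}. The argument yields the following more general statement.

\begin{Theorem}\label{main}
Let $\kappa\in C^2[0,\infty)$ and $\inf\kappa>0$, as is the case under \eqref{a8}. Assume that $\rho_0,\theta_0\in H^2(\Omega)$ are nonnegative, $\rho_0\not\equiv0$, $\theta_{0x}|_{\partial\Omega}=0$, $u_0,\w_0,\bb_0\in H^1_0(\Omega)\cap H^2(\Omega)$, and
\begin{equation}\label{a9}
\left\{\begin{aligned}
&\lambda u_{0xx}-\big(R\rho_0\theta_0+\tfrac12|\bb_0|^2\big)_x=\sqrt{\rho_0}\,g_1,\\
&\mu\w_{0xx}+\bb_{0x}=\sqrt{\rho_0}\,\mathbf g_2,\\
&(\kappa(\theta_0)\theta_{0x})_x+\lambda u_{0x}^2+\mu|\w_{0x}|^2+\nu|\bb_{0x}|^2=\sqrt{\rho_0}\,g_3
\end{aligned}\right.
\end{equation}
with $g_1,\mathbf g_2,g_3\in L^2(\Omega)$. Then for every $T>0$ the problem \eqref{a1}--\eqref{a7} has exactly one solution with $\rho,\theta\ge0$ and
\begin{equation}\label{class}
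\begin{aligned}
&\rho\in L^\infty(0,T;H^2),\qquad\rho_t\in L^\infty(0,T;H^1),\\
&(u,\w,\bb,\theta)\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3),\\
&(\sqrt\rho u_t,\sqrt\rho\w_t,\bb_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2),\\
&(u_t,\w_t,\bb_t,\theta_t)\in L^2(0,T;H^1).
\end{aligned}
\end{equation}
\end{Theorem}

Both constant conductivity and conductivities of arbitrary growth are allowed. We do not know of an earlier proof of these cases for \eqref{a1}--\eqref{a7} with vacuum.

\begin{Remark}
Condition \eqref{a9} is necessary. For a solution in the class \eqref{class}, each left-hand side of \eqref{a9}, formed at time $t$, equals $\sqrt{\rho(t)}$ times a function bounded in $L^2$, and one can take a weak limit as $t\to0$. In \cite{FHL} the condition is printed with some constants set equal to one, and with $-\bb_{0x}$ in the second line. This sign is a misprint: Remark 1.1 of that paper derives the condition by letting $t\to0$. Also, the heat flux is written there as $\kappa e_x$ with $e=C_V\theta$. We have absorbed the factor $C_V$ into $\kappa$.
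\end{Remark}

\begin{Remark}
Positive total mass is implicit in \cite{FHL}, through Lemma 1.2 there. It is needed for uniqueness, since $\rho=u=0$, $\w=\bb=0$ together with any $\theta=\theta(t)$ solves \eqref{a1}--\eqref{a6}.
\end{Remark}

For $\w=\bb=0$ one recovers the full Navier--Stokes system, solved for positive density by Kazhikhov and Shelukhin \cite{KS}. Vacuum was admitted by Wen and Zhu \cite{WZ} under a condition of the form \eqref{a8}, and by J.~Li \cite{Li} for constant $\kappa$. See \cite{LLS} for temperature-dependent viscosity at high temperature.

The proofs closest to ours are those of \cite{FHL} and \cite{Li}. Both first bound $\int_0^T\|\theta\|_{L^\infty}dt$. In \cite{FHL} this uses negative powers of $\theta$ as multipliers and requires $q>0$. In \cite{Li} it uses a representation of the Jacobian of the flow, a weighted embedding and a quartic energy estimate. Both proofs then establish a first-order estimate by means of the effective viscous flux, and an $H^1$ bound for the density or the Jacobian, before differentiating in time. Our proof dispenses with these stages, thanks to two observations.

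\begin{enumerate}
\item The diffusion term in the equation for the total energy $\E$ is an exact second derivative $\Phi_{xx}$, with $\Phi\ge(\inf\kappa)\theta$. An $H^{-1}$ estimate therefore bounds $\iint\E\Phi$. It follows that
$N:=1+\|(u_x,\w_x,\bb_x,P)\|_{L^2}^2$ is integrable in time (Lemma \ref{l2}).
\item This is already enough to close the second-order estimate. In terms of material derivatives, the magnetic coupling terms cancel and no derivative of $\rho$ appears. The result is a linear Gronwall inequality with coefficient $CN$ (Lemma \ref{l3}).
\end{enumerate}

The tools themselves are known. The first step adapts the duality estimate of Pierre and Schmitt \cite{PS} for reaction--diffusion systems, and is akin to the way Lions \cite{Lions} gains integrability of the pressure. Differentiating with $\partial_t+\partial_x(u\,\cdot)$ is Hoff's method \cite{Hoff}. The multiplier $\kappa(\theta)\theta_t$, with an integration by parts in time in the heating term, is used in \cite{FHL}, which builds on \cite{WZ}; we use its material version. The density bound is the classical argument of \cite{KS}, in the form found in \cite{FJN,FHL}. We also include the routine proofs of local existence and uniqueness, which \cite{FHL} leaves to the literature.

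We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $\int=\int_\Omega dx$. Two elementary facts will be needed. The first is that, for $v\in H^1(\Omega)$ and $\rho\ge0$ with $m=\int\rho>0$,
\begin{equation}\label{poin}
\|v\|_\infty\le\|v_x\|_1+\min|v|,\qquad
\min|v|\le\frac1m\int\rho|v|\le m^{-1/2}\|\sqrt\rho\,v\|.
\end{equation}
The second is the usual transport estimate.

\begin{Lemma}\label{transport}
Let $u\in L^\infty(0,T;H^1_0\cap H^2)\cap L^2(0,T;H^3)$ and $0\le\rho_0\in H^2$. Then \eqref{a1} has a unique solution $\rho\in L^\infty(0,T;H^2)$ with initial value $\rho_0$. It satisfies $\rho\ge(\min\rho_0)\exp(-\int_0^t\|u_x\|_\infty ds)$ and
\begin{equation}\label{tame}
\|\rho(t)\|_{H^2}\le\|\rho_0\|_{H^2}+C\int_0^t\big(\|u_x\|_\infty\|\rho\|_{H^2}+\|\rho\|_\infty\|u_x\|_{H^2}\big)ds.
\end{equation}
\end{Lemma}

\begin{proof}
The method of characteristics gives the solution and its lower bound. By approximation, it suffices to prove \eqref{tame} for smooth $u$ and $\rho_0$. In that case
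\[
\frac d{dt}\|\rho\|_{H^2}^2=-\int u_x(\rho^2+3\rho_x^2+5\rho_{xx}^2)
-2\int\rho(\rho_xu_{xx}+\rho_{xx}u_{xxx})-6\int\rho_xu_{xx}\rho_{xx}.
\]
In the last term, use $\|f_x\|_4^2\le C\|f\|_\infty\|f\|_{H^2}$ with $f=\rho$ and $f=u_x$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In Lemmas \ref{l1}--\ref{l5} we consider a solution in the class \eqref{class} on $Q_T:=\Omega\times(0,T)$, with $\theta\ge0$, whose initial density is $\rho_0+\delta$, $0<\delta<1$. The other data are unchanged. By Lemma \ref{transport}, $\rho>0$ on $\overline{Q_T}$. The constants $C$ are independent of $\delta$ and stay bounded when $T$ does.

Set $U=(u,\w,\bb)$, $\Lambda=\operatorname{diag}(\lambda,\mu,\mu,\nu,\nu)$, and
\[
K=K(\theta)=\int_0^\theta\kappa(s)\,ds,\qquad G=\lambda u_x-P-\tfrac12|\bb|^2,\qquad S=\Lambda U_x\cdot U_x-Pu_x.
\]
Note that $\theta\le CK$. We write
\[
\dot f=f_t+uf_x,\qquad Df=f_t+(uf)_x=\dot f+u_xf,
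\]
and $\dot f_x$ always means $(\dot f)_x$. Then
\begin{equation}\label{rules}
D(\rho f)=\rho\dot f,\quad D(f_x)=\dot f_x,\quad D(fg)=\dot fg+fDg,\quad\int Df=\frac d{dt}\int f,
\end{equation}
and \eqref{a2}--\eqref{a5} become
\begin{gather}
\rho\dot u=G_x,\qquad\rho\dot\w=(\mu\w_x+\bb)_x,\qquad\dot\bb+u_x\bb=(\nu\bb_x+\w)_x,\label{mech}\\
C_V\rho\dot\theta=K_{xx}+S.\label{heat}
\end{gather}
Multiplying \eqref{mech} by $u,\w,\bb$ and adding \eqref{heat}, we obtain
\begin{equation}\label{energy}
\E_t+\big[u\big(\E+P+\tfrac12|\bb|^2\big)-\w\cdot\bb\big]_x=\Phi_{xx},
\end{equation}
where
\[
\E=\rho\big(C_V\theta+\tfrac12u^2+\tfrac12|\w|^2\big)+\tfrac12|\bb|^2,\qquad\Phi=K+\tfrac12\Lambda U\cdot U.
\]
Both $\Phi_x$ and the bracket in \eqref{energy} vanish on $\partial\Omega$.

\begin{Lemma}\label{l1}
The integrals $\int\rho$ and $\int\E$ are constant in time, and $\rho\le C$.
\end{Lemma}

\begin{proof}
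The first assertion follows from \eqref{a1} and \eqref{energy}. Define $\psi$ by $\psi_x=\rho u$ and $\int\psi=0$, so that $|\psi|\le\int\rho|u|\le C$. By \eqref{a2}, $\psi_t=G-\rho u^2-\int(G-\rho u^2)$. Since $\int u_x=0$,
\[
(\partial_t+u\partial_x)(\lambda\ln\rho+\psi)=-P-\tfrac12|\bb|^2+\int\big(\rho u^2+P+\tfrac12|\bb|^2\big)\le C.
\]
Integrate along particle paths.
\end{proof}

\begin{Lemma}\label{l2}
Let $W=(U_x,P)$ and $N=1+\|W\|^2$. Then $\int_0^TN\,dt\le C$.
\end{Lemma}

\begin{proof}
Let $\eta=\int\E\big/\int\rho$, a bounded constant, and put $Z(x,t)=\int_0^x(\E-\eta\rho)\,dy$. Then $|Z|\le C$ and $Z|_{\partial\Omega}=0$. By \eqref{a1} and \eqref{energy},
\[
Z_t=\Phi_x-j,\qquad j=u\big(\E-\eta\rho+P+\tfrac12|\bb|^2\big)-\w\cdot\bb.
\]
Multiplication by $Z$ gives
\begin{equation}\label{dual}
\frac12\frac d{dt}\|Z\|^2+\int\E\Phi=\eta\int\rho\Phi-\int jZ.
\end{equation}
Where $C_V\theta\ge2\eta$ we have $\eta\rho K\le\frac12\E\Phi$, and elsewhere $K\le C$. As $\int\rho|U|^2\le C$, it follows that
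\[
\eta\int\rho\Phi\le\frac12\int\E\Phi+C.
\]
Next, $|j|\le C\sqrt\Phi\,(\E+\sqrt\E)+\eta\rho|u|$, so the Cauchy--Schwarz inequality gives
\[
\int|jZ|\le C\Big(\int\E\Phi\Big)^{1/2}+C\le\frac14\int\E\Phi+C.
\]
Hence \eqref{dual} yields $\iint_{Q_T}\E\Phi\le C$. Since $P^2\le C\rho\theta K\le C\E\Phi$, the pressure is bounded in $L^2(Q_T)$. Finally, integrating \eqref{a5} over $Q_T$ we get
\[
\iint_{Q_T}\Lambda U_x\cdot U_x\le C+\iint_{Q_T}Pu_x\le C+\frac\lambda2\iint_{Q_T}u_x^2.\qedhere
\]
\end{proof}

We now apply $D$ to \eqref{mech} and \eqref{heat}. By \eqref{rules},
\begin{gather}
\begin{aligned}
D(\rho\dot u)&=\big[\lambda(\dot u_x-u_x^2)-\dot P-\bb\cdot\dot\bb\big]_x,\\
D(\rho\dot\w)&=\big[\mu(\dot\w_x-u_x\w_x)+\dot\bb\big]_x,\\
D\dot\bb+\dot u_x\bb+u_x\dot\bb&=\big[\nu(\dot\bb_x-u_x\bb_x)+\dot\w\big]_x,
\end{aligned}\label{Dmech}\\
C_VD(\rho\dot\theta)=(\dot K_x-u_xK_x)_x+DS.\label{Dheat}
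\end{gather}
These equations may be tested with $\dot U\in L^2(0,T;H_0^1)$ and $\dot K\in L^2(0,T;H^1)$, for the following reason. By \eqref{class}, the system \eqref{Dmech} holds in $L^2(0,T;H^{-1})$. Equation \eqref{Dheat} holds in $L^2(0,T;(H^1)')$ with no boundary term, because it is the time derivative of the identity $C_V\int\rho\dot\theta\phi=\int(S\phi-K_x\phi_x)$, $\phi\in H^1$. Thus each of $z=\rho\dot u,\rho\dot\w,\dot\bb,\rho\dot\theta$ belongs to $C([0,T];L^2)$. Mollification in time gives $\frac d{dt}\int\omega|z|^2=2\langle z_t,\omega z\rangle+\int\omega_t|z|^2$ for the weights we need, namely $\omega=1,\,1/\rho,\,\kappa(\theta)/\rho\in H^1(0,T;H^1)$.

The initial values of these functions $z$ are read off from \eqref{mech} and \eqref{heat}. By \eqref{a9}, at $t=0$,
\[
\rho\dot u=\sqrt{\rho_0}\,g_1-R\delta\theta_{0x},\qquad\rho\dot\w=\sqrt{\rho_0}\,\mathbf g_2,\qquad
C_V\rho\dot\theta=\sqrt{\rho_0}\,g_3-R(\rho_0+\delta)\theta_0u_{0x}.
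\]
Therefore
\begin{equation}\label{init}
\big\|(\sqrt\rho\,\dot u,\sqrt\rho\,\dot\w,\dot\bb,\sqrt\rho\,\dot\theta)(0)\big\|\le C.
\end{equation}

\begin{Lemma}\label{l3}
Let $A=\|\sqrt\rho\,\dot u\|^2+\|\sqrt\rho\,\dot\w\|^2+\|\dot\bb\|^2$ and
\[
Y=A+\|K_x\|^2+N^2,\qquad X=\big(\|\dot U_x\|^2+\|\sqrt\rho\,\dot\theta\|^2\big)^{1/2}.
\]
Then
\[
\sup_{[0,T]}\big(Y+\|\theta\|_\infty+\|U_x\|_\infty\big)+\int_0^TX^2dt\le C.
\]
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{sup}
\|K\|_\infty\le C+\|K_x\|\le C\sqrt Y,\qquad\|W\|_\infty\le C\sqrt Y.
\end{equation}
The bound for $K$ follows from \eqref{poin}, since $\min\theta\le C\int\rho\theta\le C$. It also controls $P\le CK$. By \eqref{mech}, the vector $F=(G,\mu\w_x+\bb,\nu\bb_x+\w)$ satisfies
\[
\|F\|_\infty\le\|F\|_1+\|F_x\|_1\le C(N+\sqrt A)\le C\sqrt Y.
\]
Since $|F-\Lambda U_x|\le P+C(1+|U|^2)\le P+CN$, we obtain \eqref{sup}.

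All error terms will be bounded by a multiple of
\[
\Gamma:=\sqrt{NY}\,X+NY.
\]
By \eqref{rules}, $DW=(\dot U_x,R\rho\dot\theta)$, so $\|DW\|\le CX$. Both $|W|^2$ and $S$ are quadratic forms in $W$, and $D(fg)=fDg+gDf-u_xfg$. Hence
\begin{equation}\label{DS}
|N'|+\|DS\|_1\le C\big(\sqrt N\,X+N\sqrt Y\big)=C\,\Gamma/\sqrt Y.
\end{equation}
In particular,
\begin{equation}\label{i1}
(N^2)'\le C\Gamma.
\end{equation}

Next, multiply \eqref{heat} by $\dot K=\kappa\dot\theta$ and use \eqref{rules}:
\begin{equation}\label{i2}
\frac d{dt}\Big(\frac12\|K_x\|^2-\int SK\Big)+C_V\int\rho\kappa\dot\theta^2
=-\frac12\int u_xK_x^2-\int K\,DS\le C\Gamma.
\end{equation}
The last integral is estimated by \eqref{sup} and \eqref{DS}. For the one before it, \eqref{heat} gives $\|K_x\|_\infty\le\|K_{xx}\|_1\le C(X+N)$, whence $\int|u_x|K_x^2\le C\sqrt{NY}(X+N)\le C\Gamma$.

Now test \eqref{Dmech} with $\dot u,\dot\w,\dot\bb$ and add. The two terms $\int\dot u_x\,\bb\cdot\dot\bb$ cancel, and $\int(\dot\w\cdot\dot\bb)_x=0$. As $\dot P=R\rho\dot\theta-u_xP$, what remains is
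\[
\frac12A'+\int\Lambda\dot U_x\cdot\dot U_x
=R\int\rho\dot\theta\,\dot u_x+\int u_x\big(\Lambda U_x\cdot\dot U_x-P\dot u_x\big)-\frac32\int u_x|\dot\bb|^2.
\]
Since $\|\dot\bb\|_\infty\le\|\dot\bb_x\|\le X$, the last two terms are at most $C\|u_x\|(\|W\|_\infty+\|\dot\bb\|)X\le C\Gamma$. Young's inequality in the first term gives
\begin{equation}\label{i3}
A'+\int\Lambda\dot U_x\cdot\dot U_x\le C\|\sqrt\rho\,\dot\theta\|^2+C\Gamma.
\end{equation}

Consider
\[
\mathcal L=\varepsilon A+\frac12\|K_x\|^2-\int SK+MN^2.
\]
By \eqref{sup}, $|\int SK|\le CN(1+\|K_x\|)\le\frac14\|K_x\|^2+CN^2$. Fix $M$ large, so that $\mathcal L$ is comparable to $Y$. Fix $\varepsilon>0$ small, so that the dissipation in \eqref{i2} absorbs $\varepsilon$ times the first term on the right of \eqref{i3}. Then \eqref{i1}--\eqref{i3} give, for some $c>0$ independent of $\delta$,
\[
\mathcal L'+2cX^2\le C\Gamma\le cX^2+CN\mathcal L.
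\]
Gronwall's inequality, Lemma \ref{l2} and \eqref{init} bound $Y$ and $\int_0^TX^2dt$. The remaining bounds follow from \eqref{sup}.
\end{proof}

\begin{Lemma}\label{l4}
$\displaystyle\sup_{[0,T]}\|\sqrt\rho\,\dot\theta\|^2+\int_0^T\|\dot K\|_{H^1}^2dt\le C$.
\end{Lemma}

\begin{proof}
By Lemma \ref{l3}, $\kappa(\theta)$ and $\kappa'(\theta)$ are bounded. Put $B=\int\rho\kappa\dot\theta^2$, so that $B\le CX^2$. From \eqref{poin} and \eqref{DS} we have $\|\dot K\|_\infty\le\|\dot K_x\|+C\sqrt B$ and $\|DS\|_1\le C(1+X)$. Testing \eqref{Dheat} with $\dot K$, we find
\begin{align*}
\frac{C_V}2B'+\|\dot K_x\|^2
&=\int u_xK_x\dot K_x+\int\dot K\Big(DS+\frac{C_V\kappa'}{2\kappa}\rho\dot\theta^2\Big)\\
&\le C\big(\|\dot K_x\|+\sqrt B\big)(1+X+B)\\
&\le\frac12\|\dot K_x\|^2+C(1+X^2)(1+B).
\end{align*}
Conclude by Gronwall's inequality, Lemma \ref{l3} and \eqref{init}.
\end{proof}

\begin{Lemma}\label{l5}
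All the norms in \eqref{class} are bounded by $C$.
\end{Lemma}

\begin{proof}
Equations \eqref{mech}, \eqref{heat} and the last two lemmas bound $\w,\bb,K$ in $L^\infty(0,T;H^2)$. The inverse function of $K(\cdot)$ is $C^3$, so the same bound holds for $\theta$. Since $H^1$ and $H^2$ are algebras, the identity
\begin{equation}\label{uxx}
\lambda u_{xx}=\rho\dot u+\big(R\rho\theta+\tfrac12|\bb|^2\big)_x
\end{equation}
gives $\|u_x\|_{H^2}\le C+C(1+X)\|\rho\|_{H^2}$. Inserting this in \eqref{tame} and applying Gronwall's inequality, we obtain $\|\rho\|_{H^2}\le C$. Then \eqref{uxx} bounds $u$ in $L^\infty(0,T;H^2)\cap L^2(0,T;H^3)$, and \eqref{a1} bounds $\rho_t$ in $L^\infty(0,T;H^1)$.

The functions $\dot U$, $\dot\theta=\dot K/\kappa$ and $S$ are now bounded in $L^2(0,T;H^1)$. Hence \eqref{mech} and \eqref{heat} bound $\w,\bb,K$, and so $\theta$, in $L^2(0,T;H^3)$. Finally, $U_t$ and $\theta_t$ differ from $\dot U$ and $\dot\theta$ by $uU_x$ and $u\theta_x$, which are bounded in $L^\infty(0,T;H^1)$.
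\end{proof}

This completes the a priori estimates. We next construct local solutions without vacuum.

\begin{Lemma}\label{l6}
Let the data \eqref{a7} belong to $H^2$ and satisfy \eqref{a6}, with $\min\rho_0>0$ and $\theta_0\ge0$. Then a solution in the class \eqref{class}, with $\theta\ge0$, exists on some interval $[0,\tau]$. The time $\tau>0$ depends on the data only through upper bounds for their $H^2$ norms and for $1/\min\rho_0$.
\end{Lemma}

\begin{proof}
Extend $\kappa$ to a $C^2$ function on $\mathbb R$ with positive infimum. In terms of $V=(U,K(\theta))$, equations \eqref{mech} and \eqref{heat} take the form
\[
a(\rho,V)V_t-V_{xx}=f(\rho,\rho_x,V,V_x),
\]
where $a$ and $f$ are $C^2$, and the matrix $a$ is diagonal and positive for $\rho>0$. For $\tau\le1$, let $\mathcal B$ consist of all $V$ on $Q_\tau$ that satisfy the initial and boundary conditions and
\[
\|V\|_*:=\|V\|_{L^\infty H^2}+\|V\|_{L^2H^3}+\|V_t\|_{L^2H^1}\le M.
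\]
This set is convex and compact in $C([0,\tau];H^1)$. For large $M$ it is nonempty, as it contains the solution of $V_t=V_{xx}$. Below, $C_0$ depends only on the stated bounds for the data, while $C_M$ may also depend on $M$. We take $\tau$ small in terms of $M$ and those bounds.

Given $V\in\mathcal B$, let $\rho$ solve \eqref{a1}. By Lemma \ref{transport}, $\rho\ge\frac12\min\rho_0$, $\|\rho\|_{H^2}\le C_0$ and $\|\rho_t\|_{H^1}\le C_M$. So the coefficients, evaluated at $(\rho,V)$, satisfy
\[
\|a\|_{L^\infty H^2}+\|f\|_{L^\infty H^1}+\|a_t\|_{L^2L^\infty}+\|f_t\|_{L^2L^2}\le C_M.
\]
In particular, $\|a_t\|_{L^1L^\infty}+\|f_t\|_{L^1L^2}\le C_M\sqrt\tau$ is small, and therefore $C_0^{-1}\le a\le C_0$ and $\|f\|\le C_0$.

Solve the linear problem $av_t-v_{xx}=f$, with the same initial and boundary conditions, by Galerkin's method in the sine and cosine bases. The approximations satisfy $\|v_t(0)\|\le C_0$ and
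\[
\frac d{dt}\int av_t\cdot v_t+2\|v_{xt}\|^2=\int(2f_t-a_tv_t)\cdot v_t.
\]
Thus $\|v_t\|_{L^\infty L^2}+\|v_t\|_{L^2H^1}\le C_0$. For the limit, the equation $v_{xx}=av_t-f$ then gives $\|v\|_*\le C_0+C_M\sqrt\tau$. The solution is unique, as one sees by testing the homogeneous equation with $v_t$.

Choosing first $M$ and then $\tau$, we obtain a map $V\mapsto v$ of $\mathcal B$ into itself. It is continuous: if $V^n\to V$, then $(\rho^n,v^n)$ is precompact in $C([0,\tau];H^1)$, and every limit point solves the two uniquely solvable linear problems associated with $V$. Schauder's theorem provides a fixed point, which is a solution in the class \eqref{class}. Lastly, testing \eqref{heat} with $\theta_-=\min(\theta,0)$ gives $C_V\frac d{dt}\int\rho\theta_-^2\le2R\|u_x\|_\infty\int\rho\theta_-^2$. Hence $\theta\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Fix $T$ and $\delta$, and take the initial density $\rho_0+\delta$. As long as the solution exists within $[0,T]$, Lemma \ref{l5} bounds its $H^2$ norm (at every time, by weak continuity), and Lemma \ref{transport} gives $\rho\ge\delta e^{-CT}$. So Lemma \ref{l6} can be iterated with a fixed time step until $T$ is reached.

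By Lemma \ref{l5} and the Arzel\`a--Ascoli theorem, along a sequence $\delta\to0$ these solutions converge in $C([0,T];C^1(\overline\Omega))$. Their time derivatives and second space derivatives converge weakly in $L^2(Q_T)$. The limit therefore solves \eqref{a1}--\eqref{a7}. Since $\sqrt\rho$ converges uniformly, all the bounds in \eqref{class} pass to the limit.

\emph{Uniqueness.} Let $(\rho,U,\theta)$ and $(\bar\rho,\bar U,\bar\theta)$ be two solutions with the same data, and write $\tilde f=f-\bar f$. The dot and $D$ refer to the velocity $u$, and $C$ may now depend on both solutions. With $\Pi=P+\frac12|\bb|^2$ and $r_f=\tilde\rho(\bar f_t+\bar u\bar f_x)+\rho\tilde u\bar f_x$, we have
\begin{gather*}
D\tilde\rho=-(\bar\rho\tilde u)_x,\qquad
\rho\dot{\tilde u}-\lambda\tilde u_{xx}=-\tilde\Pi_x-r_u,\qquad
\rho\dot{\tilde\w}-\mu\tilde\w_{xx}=\tilde\bb_x-r_{\w},\\
D\tilde\bb-\nu\tilde\bb_{xx}=(\tilde\w-\tilde u\bar\bb)_x,\qquad
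C_V\rho\dot{\tilde\theta}-\tilde K_{xx}=\tilde S-C_Vr_\theta.
\end{gather*}
Here $\tilde K=k\tilde\theta$, where $k=\int_0^1\kappa(\bar\theta+s\tilde\theta)\,ds$ lies between two positive constants. Put
\[
I_1=\int\big(\tilde\rho^2+\rho\tilde u^2+\rho|\tilde\w|^2+|\tilde\bb|^2\big),\qquad I_2=C_V\int\rho k\tilde\theta^2,\qquad I=I_1+I_2.
\]
By \eqref{class}, $h=1+\|(\dot k,\bar U_t,\bar\theta_t)\|_\infty$ belongs to $L^2(0,T)$. Using $\tilde P=R(\rho\tilde\theta+\tilde\rho\bar\theta)$ and \eqref{poin}, we get
\begin{gather*}
\|(r_u,r_{\w},r_\theta,\tilde\Pi)\|\le Ch\sqrt I,\qquad\|\tilde S\|\le C\big(\|\tilde U_x\|+\sqrt I\big),\\
\|\tilde U\|_\infty\le\|\tilde U_x\|,\qquad\|\tilde K\|_\infty\le\|\tilde K_x\|+C\sqrt I.
\end{gather*}
Test the five equations with $\tilde\rho,\tilde u,\tilde\w,\tilde\bb,\tilde K$ respectively, integrating by parts in the terms $\tilde\Pi_x$ and $\tilde\bb_x$. Young's inequality gives, for some $c>0$,
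\[
I_1'+c\|\tilde U_x\|^2\le Ch^2I,\qquad I_2'\le Ch^2I+C\|\tilde U_x\|^2.
\]
For small $\varepsilon>0$ it follows that $(I_1+\varepsilon I_2)'\le Ch^2(I_1+\varepsilon I_2)$. Hence $I\equiv0$, and then $\tilde U_x=0$. Thus $\tilde\rho=0$, $\tilde U=0$ and $\rho\tilde\theta=0$. Equation \eqref{a5} now reduces to $\tilde K_{xx}=0$, so $\tilde K$ is independent of $x$ by \eqref{a6}. It vanishes where $\rho>0$, and therefore $\tilde\theta=0$.
\end{proof}

\end{document}
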